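\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\nerve}{nerve}
\DeclareMathOperator{\we}{we}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lim}{\mathcal Lim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
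\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Homotopy limits along homotopical functors]{Homotopy limits of model categories along arbitrary homotopical functors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 18N40; Secondary: 18N55, 18N60, 55U35}

\keywords{model categories, cofibration categories, complete Segal spaces, homotopy limits, lax limits}

\begin{abstract}
Bergner defined the homotopy limit of a diagram of model categories and left Quillen functors. We prove that her construction, applied to the subdivision of the indexing category, gives the correct homotopy theory for every small diagram of cofibration categories or left proper model categories and functors which merely preserve weak equivalences. No infinite limits or colimits are needed. We then ask when the subdivision can be omitted. For the lax homotopy limit we characterize the indexing categories for which it can, both for arbitrary homotopical functors and for exact functors between cofibration categories with colimits of a given uncountable size.
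\end{abstract}

\maketitle

\section{Introduction}

A homotopy theory is often assembled from simpler ones by taking a homotopy limit. When the pieces are given by model categories, one would like to describe the result in equally concrete terms. For a diagram of left Quillen functors $F_\theta \colon \cM_\alpha \to \cM_\beta$, indexed by a small category $\cD$, Bergner \cite{holim} proposed the category of families of objects $x_\alpha$ equipped with compatible weak equivalences $F_\theta x_\alpha \to x_\beta$. Her main theorem \cite[5.1]{holim} states that its complete Segal space is the homotopy limit of those of the $\cM_\alpha$.

This result has since been extended to the lax homotopy limit, in which the maps $F_\theta x_\alpha \to x_\beta$ are arbitrary. Harpaz \cite{harpaz} treated simplicial combinatorial model categories. Balzin \cite{balzin} treated all diagrams of left Quillen functors between complete and cocomplete model categories, as conjectured by Hirschowitz and Simpson \cite{hs}. He also gave a different model, by Segal sections, for diagrams of such model categories in which the functors preserve fibrations and acyclic fibrations but need not have adjoints \cite{segal}. For constant diagrams, Cisinski \cite[7.9.8]{cisinski} needs only a fibration category with enough infinite limits.

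All these comparisons require infinite limits or colimits, and they require the functors to respect the cofibrations or the fibrations. Neither condition is needed for the homotopy limit to make sense, and Bergner points out in \cite{revisited} that the restriction to left Quillen functors is a serious one in practice. One would like to assume only that the functors are \emph{homotopical}, meaning that they preserve weak equivalences. For the original construction this is not possible. We show in Section \ref{sec:def} that it can fail for a homotopical diagram with three objects. It can even fail for a constant diagram, if model categories are only required to have finite limits and colimits, as in \cite{quillen} and \cite{ds}.

In this paper, we prove that one change removes both restrictions: replace $\cD$ by its subdivision $\Sd\cD$. Our main result, Theorem \ref{main}, says that Bergner's construction over $\Sd \cD$ is correct for \emph{every} small category $\cD$ and \emph{every} diagram of homotopical functors between cofibration categories or left proper model categories. The same holds for lax and partially lax limits. The cofibrant objects of any model category form a cofibration category, so left Quillen functors between arbitrary model categories are included.

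We then determine when the subdivision is unnecessary. Let $\kappa$ be an uncountable regular cardinal. The lax homotopy limit over $\cD$ itself is correct for all diagrams of $\kappa$-cocomplete cofibration categories and $\kappa$-exact functors if and only if each object in a skeleton of $\cD$ receives fewer than $\kappa$ arrows (Theorems \ref{exact} and \ref{kappa}). The positive half extends the theorems of Bergner and Balzin to cofibration categories, and in this setting the homotopy limit is again a cofibration category. The lax homotopy limit is correct for all diagrams of cofibration categories and homotopical functors if and only if $\cD$ is equivalent to the free category on a graph in which only finitely many paths end at each vertex (Theorem \ref{free}).

Our methods have several sources. The use of $\Sd\cD$ follows Radulescu-Banu \cite{rb} and Szumi\l o \cite{szumilo}, whose theory of frames (see also \cite{ks}) is essentially the constant case of Theorem \ref{main}. The use of chains of arrows to handle functors without adjoints goes back to Balzin \cite{segal}. Reedy sections along exact functors appear in work of Shulman \cite{shulman}, and testing nerves against finite posets is a familiar device; see for instance \cite{bhh}. Homotopy pullbacks along homotopical functors were described, using longer zigzags, by Barwick and Kan \cite{bk}; see also Meier \cite{meier}. The new observation behind Theorem \ref{main} is that the latching objects over $\Sd\cD$ can be built without ever applying one of the functors $F_\theta$, other than an identity, to a cofibration or a pushout.

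\section{Cofibration categories and more general homotopy theories}

In this section we fix terminology and isolate the properties of cofibrations that we use. We work in a universe large enough that all our categories have nerves.

If $\cC$ is a category with weak equivalences, we write $\gamma \colon \cC \to \cC_\infty$ for its localization as a quasi-category. As in \cite{holim}, we write $L_C\cC$ for a Reedy fibrant replacement of Rezk's classification diagram $[n] \mapsto \nerve(\we(\cC^{[n]}))$ \cite{rezk}. The complete Segal space of a quasi-category $\cZ$ is $[n] \mapsto \Fun([n],\cZ)^\simeq$, where $(-)^\simeq$ denotes the maximal Kan complex.

\begin{definition}
A functor $g \colon \cC \to \cZ$ to a quasi-category is a \emph{presentation} if it inverts the weak equivalences and
\[ \nerve(\we(\cC^{[n]})) \to \Fun([n],\cZ)^\simeq \]
is a weak equivalence of simplicial sets for every $n \geq 0$.
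\end{definition}

In this case $L_C\cC$ is a complete Segal space, levelwise equivalent to that of $\cZ$, and $\cC_\infty \to \cZ$ is an equivalence \cite{mazelgee}. If $\cZ' \subseteq \cZ$ is a full subcategory closed under equivalences, then $g^{-1}(\cZ') \to \cZ'$ is also a presentation, since at each level we are restricting to corresponding unions of components.

\begin{definition} \cite{brown}, \cite{szumilo}
A \emph{cofibration category} has an initial object $\varnothing$ and classes of weak equivalences and cofibrations, each containing the isomorphisms and closed under composition, such that:
\begin{enumerate}
\item the weak equivalences have the two-out-of-six property;
\item pushouts of cofibrations exist, and both cofibrations and acyclic cofibrations are stable under pushout;
\item every map is a cofibration followed by a weak equivalence; and
\item every object is cofibrant.
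\end{enumerate}
\end{definition}

Model categories are only assumed to have finite limits and colimits, and factorizations need not be functorial. The cofibrant objects of a model category $\cM$ form a cofibration category $\cM^c$, and $(\cM^c)_\infty \simeq \cM_\infty$ \cite[7.5.18]{cisinski}.

\begin{definition}
Let $\cC$ be a category with weak equivalences and a class of cofibrations which is invariant under isomorphism. We say that $\cC$ has \emph{proper cofibrations} if:
\begin{enumerate}[(P1)]
\item $\cC$ has an initial object, which $\gamma$ preserves, and every map inverted by $\gamma$ is a weak equivalence;
\item pushouts of cofibrations along arbitrary maps exist and are preserved by $\gamma$;
\item every map is a cofibration followed by a weak equivalence; and
\item every map $\gamma a \to z$ in $\cC_\infty$ is equivalent, under $\gamma a$, to the image of a cofibration $a \to b$.
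\end{enumerate}
A functor between such categories is \emph{exact} if it preserves weak equivalences, cofibrations, the initial object, and pushouts of cofibrations.
\end{definition}

\begin{prop}
Cofibration categories and left proper model categories have proper cofibrations.
\end{prop}

\begin{proof}
For a cofibration category, (P1) and (P2) are \cite[7.2.7]{rb} and the dual of \cite[7.5.6]{cisinski}. Every map in the homotopy category has the form $s^{-1}f$ with $s$ a weak equivalence \cite[Theorem 1]{brown}, and factoring $f$ gives (P4).

For a left proper model category $\cM$, (P1) and (P3) are standard. By the gluing lemma \cite[\S 13.5]{hirsch}, a pushout of a cofibration is weakly equivalent to a pushout of a cofibration in $\cM^c$, which gives (P2). For (P4), choose a cofibrant replacement $a' \to a$, represent $\gamma a' \to z$ by a cofibration $a' \to b'$, and push out along $a' \to a$, using (P2).
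\end{proof}

Let $\kappa$ be an uncountable regular cardinal. A cofibration category is \emph{$\kappa$-cocomplete} if it has coproducts of fewer than $\kappa$ objects and colimits of countable sequences of cofibrations, and if both cofibrations and acyclic cofibrations are closed under these coproducts and under countable composition. An exact functor is \emph{$\kappa$-exact} if it preserves these colimits. In this situation $\gamma$ preserves these colimits as well, $\cC_\infty$ has $\kappa$-small colimits, and $\kappa$-exact functors induce functors preserving $\kappa$-small colimits \cite{szumilo}, \cite{ks}, \cite[\S 7.7]{cisinski}. Left Quillen functors between model categories with $\kappa$-small colimits give examples, upon restriction to cofibrant objects. For $\kappa=\aleph_0$, the two terms impose no extra condition.

\begin{example} \label{lattice}
Let $q \colon \cP \to \cP'$ be a surjection, preserving finite joins, between posets with finite joins. Then $\cP$ is a cofibration category in which every map is a cofibration and the weak equivalences are the maps inverted by $q$. Moreover, $q$ is a presentation. Indeed, $\we(\cP^{[n]})$ is the disjoint union of its fibers over the chains $[n] \to \cP'$, and each fiber is nonempty and has binary joins, hence is contractible.
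\end{example}

\section{Homotopy limits and their subdivisions} \label{sec:def}

Let $\cD$ be a small category. A \emph{$\cD$-shaped diagram} $X$ consists of categories with weak equivalences $\cC_\alpha$ and homotopical functors $F_\theta \colon \cC_\alpha \to \cC_\beta$, depending functorially on the arrows $\theta \colon \alpha \to \beta$ of $\cD$. Our results also apply to pseudofunctors, by strictification.

\begin{definition} \cite[3.1]{holim}
A \emph{section} of $X$ consists of objects $x_\alpha$ of $\cC_\alpha$ and maps $u_\theta \colon F_\theta x_\alpha \to x_\beta$ such that $u_{\id}=\id$ and $u_{\delta\theta}=u_\delta \circ F_\delta(u_\theta)$. The category of sections, with levelwise weak equivalences, is the \emph{lax homotopy limit} $\cL_\cD X$. If $S$ is a class of arrows of $\cD$ containing the identities, then $\Lim^S_\cD X$ is the full subcategory of sections for which $u_\theta$ is a weak equivalence whenever $\theta \in S$. When $S$ contains all arrows, we obtain the \emph{homotopy limit} $\Lim_\cD X$.
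\end{definition}

Let $p \colon \cE \to \cD$ be the cocartesian fibration classified by $\alpha \mapsto (\cC_\alpha)_\infty$. We write $\Gamma_\cD X$ for its quasi-category of sections, and $\Gamma^S_\cD X$ for the full subcategory of sections taking the arrows of $S$ to cocartesian edges. When $S$ contains all arrows, this is the limit of the $(\cC_\alpha)_\infty$ \cite[3.3.3.2]{htt}. The localization functors give a map from the Grothendieck construction of $X$ to $\cE$ which preserves cocartesian edges, and hence a comparison functor
\[ \gamma \colon \cL_\cD X \to \Gamma_\cD X. \]
If each $\cC_\alpha$ satisfies (P1), then $\Lim^S_\cD X$ is the preimage of $\Gamma^S_\cD X$. Given a functor $\cI \to \cD$, we use the same letter $X$ for the pulled back diagram and write $\cL_\cI X$ and $\Gamma_\cI X$.

The following examples show three ways in which $\Lim_\cD X$ can be wrong.

\begin{example}
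Let $\cD$ be obtained from $a \rightrightarrows b$ by adjoining a terminal object $c$. Let $\cC_a$ and $\cC_b$ be the terminal category, let $\cC_c$ be the category of simplicial sets, and let the functors to $\cC_c$ pick out $S^1$. Then $\Lim_\cD X$ is the category of weak equivalences $S^1 \to x$, whose localization is a point. On the other hand, the nerve of $a \rightrightarrows b$ is a circle, so the limit of the $(\cC_\alpha)_\infty$ is the homotopy fiber of
\[ B\Aut^h(S^1) \to \Map(S^1, B\Aut^h(S^1)). \]
This fiber is $\Omega\Aut^h(S^1) \simeq \mathbb Z$. Notice that the functors preserve cofibrations and pushouts; they fail to preserve only the initial object.
\end{example}

\begin{example} \label{group}
Let $G$ be a finite group and $k$ a prime field whose characteristic divides the order of $G$. Let $\cM$ be the category of finite-dimensional $k[\epsilon]/(\epsilon^2)$-modules. It is a model category in which the cofibrations are the injections, the fibrations are the surjections, and the weak equivalences are the stable equivalences \cite[\S 2.2]{hovey}. Take the constant diagram at $\cM$ over the one-object category $BG$. The comparison functor is $\cM^{BG} \to \Fun(BG,\cM_\infty)$.

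The category $\cM^{BG}$ has a countable skeleton, so its homotopy category has countable sets of morphisms. The mapping space $\Map^h(k,k)$ can be computed from a cosimplicial resolution \cite{dk}, so it is a simplicial $k$-vector space. Since $\Sigma k \cong k$, it is equivalent to $\prod_{n \geq 0} K(k,n)$. Hence the constant functor at $k$ has
\[ \pi_0 \Map(BG, \Map^h(k,k)) \cong \prod_{n \geq 0} H^n(G;k) \]
as its set of homotopy classes of endomorphisms. Infinitely many factors are nonzero \cite{swan}, so this set is uncountable, and the comparison is not an equivalence. Thus \cite[5.1]{holim} must be read as assuming more than finite limits and colimits.
\end{example}

\begin{example} \label{legs}
Let $\kappa$ be a regular cardinal, and let $\cD$ have non-identity arrows $\alpha_i \to \beta$ for $i<\kappa$. Let $\cC_{\alpha_i}$ be the poset $\{0<1\}$, with only identities as weak equivalences. Let $\cC_\beta$ be the poset of subsets of $\kappa$ of cardinality less than $\kappa$. Apply Example \ref{lattice} to the map $\cC_\beta \to \{0<1\}$ which detects nonempty sets. The functors given by $F_i(0)=\varnothing$ and $F_i(1)=\{i\}$ are $\kappa$-exact, and the limit of the localizations is $\{0<1\}$. No section represents the object $1$, since $x_\beta$ would have to contain every $i$.
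\end{example}

We now give the modification which repairs all three examples.

\begin{definition}
The \emph{subdivision} $\Sd\cD$ has as objects all functors $\sigma \colon [n] \to \cD$ with $n \geq 0$. A morphism from $\tau \colon [m] \to \cD$ to $\sigma$ is an injective order-preserving map $v \colon [m] \to [n]$ such that $\sigma v=\tau$. The \emph{last vertex functor} $\ell \colon \Sd\cD \to \cD$ is given by $\ell(\sigma)=\sigma(n)$ and $\ell(v)=\sigma(v(m) \to n)$. The \emph{subdivided homotopy limit} of $X$ is $\Lim_{\Sd\cD}X$, formed by pulling back along $\ell$.
\end{definition}

Thus each weak equivalence $F_\theta x_\alpha \to x_\beta$ is replaced by a pair $F_\theta x_\alpha \to x_\theta \leftarrow x_\beta$, and longer chains of arrows supply the coherence data. More generally, we consider $\Lim^{\ell^{-1}S}_{\Sd\cD}X$. When $S$ consists of the identities, it is the subdivided lax homotopy limit.

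\section{An application to homotopy fibers and commutative algebras}

Before giving the proofs, we describe some diagrams to which our results apply.

First consider homotopy pullbacks. Their indexing category is free, so by Corollary \ref{freecor} no subdivision is needed. For any homotopical functor $F \colon \cC \to \cC'$ between cofibration categories and any object $y$ of $\cC'$, the homotopy fiber of $F$ over $y$ is therefore presented by the category of pairs of weak equivalences $Fx \to z \leftarrow y$. With left Quillen functors, only the fiber over the initial object is available \cite{revisited}. Similarly, let $F \colon \cM_1 \to \cM_3$ be left Quillen and $G \colon \cM_2 \to \cM_3$ be right Quillen, and suppose that there are functorial cofibrant and fibrant replacements $Q$ and $R$. Then the homotopy pullback of the derived functors is presented by the category of pairs of weak equivalences $Fx_1 \to x_3 \leftarrow QGRx_2$ with each $x_i$ cofibrant.

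For an example in which the subdivision is needed, let $\cC$ be a cofibration category with a symmetric monoidal structure whose tensor product preserves weak equivalences. The assignment $\langle n \rangle \mapsto \cC^n$ defines a pseudofunctor $X$ on the category $\cD$ of finite pointed sets. Let $S$ be the class of inert maps. Then $\Gamma^S_\cD X$ is by definition the quasi-category of commutative algebras in $\cC_\infty$ \cite[2.1.3.1]{ha}, and Theorem \ref{main} shows that it is presented by $\Lim^{\ell^{-1}S}_{\Sd\cD}X$. This example motivated Balzin's Segal sections \cite{segal}. Here $\cC$ needs no model structure and no infinite colimits, and the tensor product need not be compatible with the cofibrations.

\section{Relationship with homotopy limits of complete Segal spaces}

We can now state our main result.

\begin{theorem} \label{main}
Let $\cD$ be a small category, and let $X$ be a $\cD$-shaped diagram of categories with proper cofibrations and homotopical functors. For any class $S$ of arrows containing the identities, in the diagram
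\[ \Lim^{\ell^{-1}S}_{\Sd\cD}X \xrightarrow{\ \gamma\ } \Gamma^{\ell^{-1}S}_{\Sd\cD}X \xleftarrow{\ \ell^*\ } \Gamma^S_\cD X \]
the functor $\gamma$ is a presentation and $\ell^*$ is an equivalence. In particular, there is a weak equivalence of complete Segal spaces
\[ L_C\Lim_{\Sd\cD}X \simeq \holim_\cD L_C\cC_\alpha. \]
\end{theorem}

Passing to opposite categories gives the corresponding theorem for fibration categories and right proper model categories.

We deduce Theorem \ref{main} from a result about direct categories. Recall that $\cI$ is \emph{direct} if it has a degree function to $\mathbb N$ which is strictly increased by non-identity arrows. A \emph{sieve} is a full subcategory containing the source of each arrow whose target it contains. We write $\partial_i$ for the full subcategory of $\cI/i$ on the non-identity arrows.

\begin{definition}
An $\cI$-shaped diagram $X$ of categories with proper cofibrations is \emph{tame} if $\cI$ is direct and each $\partial_i$ is finite and contains a sieve $P_i$ such that:
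\begin{enumerate}[(T1)]
\item $F_\theta$ is exact for every object $\theta$ of $\partial_i$ not in $P_i$; and
\item each connected component of $P_i$ has a terminal object, and if there is more than one component then every object of $\cC_i$ is cofibrant.
\end{enumerate}
\end{definition}

If $X$ is tame and $K$ is a finite poset, then the pullback of $X$ to $\cI \times K$ is tame: take $P_{(i,k)}=P_i \times K/k$.

\begin{theorem} \label{tame}
If $X$ is tame, then $\gamma \colon \cL_\cI X \to \Gamma_\cI X$ is a presentation.
\end{theorem}

Let $\cJ \subseteq \cI$ be a sieve, and let $i \notin \cJ$ be an object such that $\cJ \cup \{i\}$ is also a sieve. A section $x$ over $\cJ$ has a \emph{latching diagram}
\[ \partial_i \to \cC_i, \qquad (\theta \colon j \to i) \mapsto F_\theta x_j. \]
Extending $x$ to $\cJ \cup \{i\}$ amounts to choosing a cocone on this diagram.

Call a colimit in $\cC_i$ \emph{good} if it is preserved by $G$ and by $\gamma G$ for every exact functor $G$ out of $\cC_i$, including the identity. Initial objects, pushouts of cofibrations, finite coproducts of cofibrant objects, and colimits over categories with a terminal object are good. Exact functors take good colimits to good colimits. A section $x$ over a sieve $\cJ$ is \emph{Reedy cofibrant} if, for each $j \in \cJ$, its latching diagram at $j$ has a good colimit $\Lambda_j x$ and the map $\Lambda_j x \to x_j$ is a cofibration.

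\begin{lemma} \label{latching}
Let $X$ be tame, and let $\cJ$ and $i$ be as above. If $x$ is a Reedy cofibrant section over $\cJ$, then its latching diagram $y$ at $i$ has a good colimit.
\end{lemma}

\begin{proof}
By (T2), the restriction of $y$ to $P_i$ has a good colimit. We add the remaining objects of $\partial_i$ one at a time, in order of the degrees of their sources. Suppose that $y$ has a good colimit over the sieve $B$, and let $\theta \colon j \to i$ be the next object.

The category of non-identity arrows into $\theta$ is isomorphic to $\partial_j$. The restriction of $y$ to it is obtained by applying $F_\theta$ to the latching diagram of $x$ at $j$. Since $F_\theta$ is exact, this restriction has the good colimit $F_\theta\Lambda_j x$, and $F_\theta\Lambda_j x \to F_\theta x_j$ is a cofibration. Form the pushout
\[ \colim_B y \amalg_{F_\theta\Lambda_j x} F_\theta x_j. \]
The nerve of $B \cup \{\theta\}$ is obtained from that of $B$ by attaching the cone $\partial_j^\triangleright$ along $\partial_j$. Hence, in any category or quasi-category, a pushout of the colimits over $B$, $\partial_j$, and $\partial_j^\triangleright$ is a colimit over $B \cup \{\theta\}$ \cite[4.4.2.2]{htt}. The three colimits and the pushout are good, so the result is good.
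\end{proof}

\begin{lemma} \label{lifting}
Let $X$ be tame.
\begin{enumerate}
\item Every section $x$ receives a weak equivalence from a Reedy cofibrant section.
\item Let $x$ be a Reedy cofibrant section over a sieve $\cJ$, let $z$ be an object of $\Gamma_\cI X$, and let $e \colon \gamma x \to z|_\cJ$ be an equivalence. Then $x$ extends to a Reedy cofibrant section $\bar x$ over $\cI$, and $e$ extends to an equivalence $\gamma\bar x \to z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we well-order the objects to be treated by nondecreasing degree, and take unions at limit stages. It suffices to pass from a sieve $\cJ$ to a sieve $\cJ'=\cJ \cup \{i\}$.

For (1), suppose that $x' \to x$ has been defined over $\cJ$. The colimit $\Lambda_i x'$ exists by Lemma \ref{latching} and maps to $x_i$. We define $x'_i$ by factoring this map as in (P3).

For (2), the restriction $\Gamma_{\cJ'}X \to \Gamma_\cJ X$ is a categorical fibration. We can therefore lift $e$ to an equivalence $z' \to z|_{\cJ'}$ with $z'$ in the fiber over $\gamma x$. Since the nerve of $\cJ'$ is obtained from that of $\cJ$ by attaching $\partial_i^\triangleright$, this fiber is the quasi-category of lifts of $\partial_i^\triangleright \to \cI$ to $\cE$ which extend $\gamma x|_{\partial_i}$. Cocartesian transport to the fiber over $i$ identifies it with the quasi-category of cocones in $(\cC_i)_\infty$ on the transported diagram \cite[\S 4.3.1]{htt}.

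Because $\gamma$ preserves cocartesian edges, the transported diagram is $\gamma y$, where $y$ is the latching diagram of $x$. For the same reason, the extension of $x$ given by a cocone on $y$ corresponds to the image of that cocone under $\gamma$. By Lemma \ref{latching}, the fiber is thus equivalent to the quasi-category of objects under $\gamma\Lambda_i x$. By (P4), there is a cofibration $\Lambda_i x \to \bar x_i$ whose image is equivalent to $z'$ in this fiber. This defines $\bar x$ over $\cJ'$. The composite $\gamma\bar x \to z' \to z|_{\cJ'}$ can be chosen to lie over $e$, since the first map lies over an identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
We have $(\cL_\cI X)^{[n]}=\cL_{\cI \times [n]}X$ and $\Fun([n],\Gamma_\cI X)=\Gamma_{\cI \times [n]}X$, and the diagram over $\cI \times [n]$ is tame. So it suffices to prove that
\[ g \colon \nerve(\we(\cL_\cI X)) \to (\Gamma_\cI X)^\simeq \]
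is a weak equivalence.

Consider a map from a sphere, possibly empty, to the source of $g$, together with an extension over the disk of its image under $g$. We must deform this pair to one in which the disk lifts. By simplicial approximation, we may assume that the sphere is the nerve of a finite poset $K$. The pair then consists of a functor $a \colon K \to \we(\cL_\cI X)$ and an extension $h \colon K^\triangleright \to (\Gamma_\cI X)^\simeq$ of $ga$.

Regard $a$ as a section over $\cI \times K$. By Lemma \ref{lifting}(1), there is a weak equivalence $a' \to a$ with $a'$ Reedy cofibrant. It defines a homotopy of maps to $\nerve(\we(\cL_\cI X))$. The target of $g$ is a Kan complex, so we can deform $h$ along this homotopy and assume that $a$ is Reedy cofibrant.

Now $h$ is an object of $\Gamma_{\cI \times K^\triangleright}X$, and $\cI \times K$ is a sieve in $\cI \times K^\triangleright$. Lemma \ref{lifting}(2) gives an extension $\bar a \colon K^\triangleright \to \cL_\cI X$ of $a$, with an equivalence $\gamma\bar a \to h$ which is the identity over $K$. By (P1), the functor $\bar a$ takes every arrow to a weak equivalence. It is therefore the required lift, up to homotopy relative to $K$.
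\end{proof}

\begin{cor} \label{freecor}
Let $\cD$ be the free category on a graph in which only finitely many paths end at each vertex. Then $\gamma \colon \Lim^S_\cD X \to \Gamma^S_\cD X$ is a presentation for every $S$ and every diagram $X$ of cofibration categories and homotopical functors.
\end{cor}

\begin{proof}
The length of the longest path ending at a vertex is a degree function. The category $\partial_\beta$ is the disjoint union of the categories $\cD/\alpha$ over the edges $\alpha \to \beta$. So $X$ is tame, with $P_\beta=\partial_\beta$.
\end{proof}

In particular, taking $\cD$ discrete shows that $\cC \to \cC_\infty$ is a presentation and that localization commutes with products of cofibration categories. The first statement holds whenever $\cC$ has proper cofibrations, by Theorem \ref{tame} with $\cI=[0]$.

The last ingredient is well known \cite{szumilo}, \cite{ks}. We include a short proof.

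\begin{lemma} \label{sd}
The functor $\ell$ exhibits $\cD$ as the quasi-categorical localization of $\Sd\cD$ at the class $W$ of maps which $\ell$ sends to identities.
\end{lemma}

\begin{proof}
Let $\iota \colon \ell^{-1}(\beta) \to \ell/\beta$ be the inclusion of the fiber into the comma category. Appending $\theta$ to the chain $\sigma$ defines a functor $r \colon \ell/\beta \to \ell^{-1}(\beta)$, $(\sigma,\theta) \mapsto \sigma * \theta$. The inclusions $\sigma \to \sigma*\theta$ give a natural transformation $\id \to \iota r$, which restricts to one $\id \to r\iota$. It follows that, for any functor $x$ from $\Sd\cD$ to spaces, the map
\[ \colim_{\ell^{-1}(\beta)} x \to \colim_{\ell/\beta} x=(\ell_! x)(\beta) \]
is an equivalence, with inverse induced by $x \to x\iota r$. The category $\ell^{-1}(\beta)$ is weakly contractible, because of the natural maps $\sigma \to \sigma*\id_\beta \leftarrow (\beta)$.

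Hence the unit $x \to \ell^*\ell_! x$ is an equivalence whenever $x$ inverts $W$. Since $\ell^*$ is conservative, the functor $(\Sd\cD)[W^{-1}] \to \cD$ induces an equivalence on categories of diagrams of spaces. It is then fully faithful by the Yoneda lemma, and it is surjective on objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The category $\Sd\cD$ is direct. For $\sigma \colon [n] \to \cD$, the category $\partial_\sigma$ is the poset of nonempty proper subsets of $[n]$. Let $P_\sigma$ consist of those subsets which do not contain $n$. This sieve is empty if $n=0$, and otherwise has the terminal object $[n-1]$. Every other object of $\partial_\sigma$ is sent by $\ell$ to an identity, so the corresponding functor is an identity and is exact. Thus $X$ is tame over $\Sd\cD$. Theorem \ref{tame}, restricted to a full subcategory, shows that $\gamma$ is a presentation.

An edge of $\cE$ over an identity is cocartesian if and only if it is an equivalence. By Lemma \ref{sd}, the functor $\ell^*$ therefore identifies $\Gamma_\cD X$ with $\Gamma^W_{\Sd\cD}X$. Since $\ell$ is surjective on arrows, it identifies $\Gamma^S_\cD X$ with $\Gamma^{\ell^{-1}S}_{\Sd\cD}X$.

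The last statement follows by taking $S$ to contain all arrows, since $L_C\cC_\alpha$ is the complete Segal space of $(\cC_\alpha)_\infty$.
\end{proof}

\section{Homotopy limits along exact functors}

In this section we show that exactness, together with enough colimits, makes the subdivision unnecessary. Let $\kappa$ be an uncountable regular cardinal.

\begin{theorem} \label{exact}
Suppose that each object of $\cD$ is the target of fewer than $\kappa$ arrows, and let $X$ be a diagram of $\kappa$-cocomplete cofibration categories and $\kappa$-exact functors. For every $S$, the category $\Lim^S_\cD X$ is a $\kappa$-cocomplete cofibration category with levelwise weak equivalences and cofibrations, and $\gamma \colon \Lim^S_\cD X \to \Gamma^S_\cD X$ is a presentation. In particular,
\[ L_C\Lim_\cD X \to \holim_\cD L_C\cC_\alpha \]
is a weak equivalence of complete Segal spaces.
\end{theorem}

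We use the Barr--Beck theorem, as in Lurie's rectification theorems \cite{ha}. The main issue is to construct factorizations without a small object argument, and we can do so for algebras over any exact monad.

\begin{prop} \label{monad}
Let $T$ be a $\kappa$-exact monad on a $\kappa$-cocomplete cofibration category $\cC$. Then the category $\cA$ of $T$-algebras is a $\kappa$-cocomplete cofibration category, with weak equivalences and cofibrations created by the forgetful functor $U$. The functor $U_\infty \colon \cA_\infty \to \cC_\infty$ is monadic, and its left adjoint is induced by the free algebra functor $\Phi$.
\end{prop}

\begin{proof}
The functors $T$ and $T^2$ preserve all the colimits occurring in the axioms, so $U$ creates them. Every axiom except factorization follows.

Given a map $A \to B$ of algebras, we construct cofibrations $A=A_0 \to A_1 \to \cdots$ over $B$. Having defined $A_n$, factor $UA_n \to UB$ in $\cC$ as a cofibration $UA_n \to y_n$ followed by a weak equivalence $y_n \to UB$. Then $\Phi UA_n \to \Phi y_n$ is a cofibration, and we set
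\[ A_{n+1}=A_n \amalg_{\Phi UA_n} \Phi y_n. \]
Let $A'$ be the colimit of the $A_n$, so that $A \to A'$ is a cofibration. The unit of $T$ gives a sequence
\[ UA_0 \to y_0 \to UA_1 \to y_1 \to \cdots \]
over $UB$. In $\cC_\infty$, the object $\gamma UA'$ is the colimit of the $\gamma UA_n$, and hence by cofinality of the $\gamma y_n$. Each of the latter maps to $\gamma UB$ by an equivalence, so $\gamma UA' \to \gamma UB$ is an equivalence. Thus $A' \to B$ is a weak equivalence, as required.

Both $\Phi$ and $U$ are homotopical, so their adjunction descends to the localizations. The functor $U_\infty$ is conservative by (P1) and (P4). Since $U$ is $\kappa$-exact, $\cA_\infty$ has geometric realizations and $U_\infty$ preserves them. Hence $U_\infty$ is monadic \cite[4.7.3.5]{ha}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\cC=\prod_\alpha \cC_\alpha$, so that $\cC_\infty \simeq \prod_\alpha (\cC_\alpha)_\infty$. The sections of $X$ are the algebras over the monad on $\cC$ given by
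\[ (Ty)_\beta=\coprod_{\theta \colon \alpha \to \beta} F_\theta y_\alpha. \]
Our hypotheses guarantee that $T$ exists and is $\kappa$-exact. By Proposition \ref{monad}, $\cL_\cD X$ is a $\kappa$-cocomplete cofibration category and $(\cL_\cD X)_\infty$ is monadic over $\cC_\infty$.

The fibers of $\cE$ have $\kappa$-small colimits, which are preserved by the transition functors. Hence $\Gamma_\cD X$ has $\kappa$-small colimits, computed levelwise. The restriction $\Gamma_\cD X \to \cC_\infty$ is conservative, and it has a left adjoint given by relative left Kan extension, that is, by the same coproduct formula \cite[\S 4.3]{htt}. So it too is monadic.

Since localization preserves these coproducts, the functor $(\cL_\cD X)_\infty \to \Gamma_\cD X$ takes free objects to free objects. A functor with this property between two monadic quasi-categories over $\cC_\infty$ is an equivalence \cite[4.7.3.16]{ha}. As $\cL_\cD X$ is a cofibration category, it follows that $\cL_\cD X \to \Gamma_\cD X$ is a presentation, and so is its restriction to $\Lim^S_\cD X$.

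Finally, $\Gamma^S_\cD X$ is closed in $\Gamma_\cD X$ under $\kappa$-small colimits. Thus $\Lim^S_\cD X$ is closed in $\cL_\cD X$ under weak equivalences and under the colimits in the axioms, and it inherits the structure of a $\kappa$-cocomplete cofibration category.
\end{proof}

Example \ref{legs} shows that the bound on the number of arrows cannot be raised, and Example \ref{group} shows that $\kappa$ cannot be taken to be countable.

\section{Shapes for which the lax homotopy limit construction is correct}

We now prove converses to Theorem \ref{exact} and Corollary \ref{freecor}. Say that $\cL_\cD X$ is \emph{correct} if $(\cL_\cD X)_\infty \to \Gamma_\cD X$ is an equivalence. Both sides are invariant under equivalence of indexing categories, so we assume throughout that $\cD$ is skeletal.

\begin{theorem} \label{kappa}
Let $\kappa$ be a regular cardinal. If $\cL_\cD X$ is correct for every diagram of $\kappa$-cocomplete cofibration categories and $\kappa$-exact functors, then each object of $\cD$ is the target of fewer than $\kappa$ arrows. If $\kappa$ is uncountable, the converse holds.
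\end{theorem}

\begin{proof}
The converse is Theorem \ref{exact}. For the first statement, let $\cC_\beta$ be the poset of sets of fewer than $\kappa$ arrows with target $\beta$. Apply Example \ref{lattice} to the map sending such a set to the sieve that it generates in $\cD/\beta$. Composition with $\theta$ defines $\kappa$-exact functors $F_\theta$.

The maximal sieves form an object of $\Gamma_\cD X$, so by hypothesis they come from a section $x$. Each $x_\alpha$ generates the maximal sieve, and hence contains a split epimorphism $r_\alpha$. For each $\theta \colon \alpha \to \beta$ we have $\theta r_\alpha \in x_\beta$. Since $\theta \mapsto \theta r_\alpha$ is injective, every set $\cD(\alpha,\beta)$ has cardinality less than $\kappa$.

Furthermore, every object which maps to $\beta$ is a retract of the source of an arrow in $x_\beta$. An object has fewer than $\kappa$ idempotents, and so fewer than $\kappa$ retracts, because $\cD$ is skeletal. The result follows from the regularity of $\kappa$.
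\end{proof}

\begin{theorem} \label{free}
The lax homotopy limit $\cL_\cD X$ is correct for every diagram of cofibration categories and homotopical functors if and only if $\cD$ is the free category on a graph in which only finitely many paths end at each vertex.
\end{theorem}

In the proof we need to extend diagrams from subcategories. Call a full subcategory $\cJ \subseteq \cD$ \emph{convex} if arrows between its objects factor only through its objects. Suppose that $X$ is a $\cJ$-shaped diagram of cofibration categories whose functors preserve chosen initial objects. We extend it to $\cD$ by using the terminal category outside $\cJ$, with the functors out of it picking the initial objects.

This extension does not change $\cL$ or $\Gamma$. Indeed, each object of $\cE$ lying outside $\cJ$ is both $p$-initial and $p$-terminal. By convexity, each simplex of $\cD$ not contained in $\cJ$ has its first or its last vertex outside $\cJ$. So the lifting problems can be solved one simplex at a time, and $\Gamma_\cD X \to \Gamma_\cJ X$ is an acyclic fibration. The same argument applies to $\cL$.

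\begin{proof}
One direction is Corollary \ref{freecor}. Suppose conversely that $\cL_\cD X$ is always correct. By Theorem \ref{kappa} with $\kappa=\aleph_0$, each object is the target of only finitely many arrows.

We first show that every endomorphism of an object $\omega$ is invertible. Let $\cC_\alpha$ be the product poset of pairs $(a,n)$, with $a$ a subset of $\cD(\omega,\alpha)$ and $n \in \mathbb N$. Apply Example \ref{lattice} to the projection $(a,n) \mapsto a$, and define
\[ F_\theta(a,n)=(\theta a,\ n+|a|-|\theta a|). \]
These maps are order-preserving, homotopical, and functorial in $\theta$. The full sets $a_\alpha=\cD(\omega,\alpha)$ form an object of $\Gamma_\cD X$, which must come from a section $(a_\alpha,n_\alpha)$. For an endomorphism $\theta$ of $\omega$ we obtain $n_\omega+|a_\omega|-|\theta a_\omega| \leq n_\omega$, so that $\theta a_\omega=a_\omega$. Thus every element of the monoid $\cD(\omega,\omega)$ has a right inverse, and this monoid is a group $G$.

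Since $\cD$ is skeletal, the full subcategory $BG$ on $\omega$ is now convex. If $G$ were nontrivial, extending the diagram of Example \ref{group} would give a contradiction. Hence $\cD$ has no non-identity endomorphisms. It is therefore direct, the degree of $\beta$ being the number of objects which map to $\beta$.

Call a non-identity arrow \emph{irreducible} if it is not a composite of two non-identity arrows. Fix $\beta$, let $\cJ$ be the finite sieve of objects which map to $\beta$, and let $\cJ'=\cJ \setminus \{\beta\}$. There is a surjection of presheaves on $\cJ'$
\[ \pi \colon \coprod_{\alpha \to \beta \text{ irreducible}} \cD(-,\alpha) \to P:=\cD(-,\beta). \]
If $\pi$ is injective for every $\beta$, then induction on degree shows that $\cD$ is free on its irreducible arrows, and we are done.

Suppose instead that the linearization $\mathbb Q\pi$ has a nonzero kernel $N$. Choose $j$ of maximal degree with $N(j) \neq 0$, and let $y$ be the covariant functor on $\cJ'$ with value $\mathbb Q$ at $j$ and $0$ elsewhere. Then $N \otimes_{\cJ'} y=N(j)$. The map $\mathbb Q\pi \otimes_{\cJ'} y$ is an isomorphism, since the irreducible arrows $j \to \beta$ give a basis of both sides. As the source of $\mathbb Q\pi$ is projective, we obtain
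\[ \Tor_1^{\cJ'}(\mathbb QP,y) \cong N(j) \neq 0. \]

Let $\cC_\beta$ be the category of rational chain complexes, with injections as cofibrations and quasi-isomorphisms as weak equivalences. For $\alpha \in \cJ'$, let $\cC_\alpha$ be the same category, with all maps as cofibrations and only isomorphisms as weak equivalences. Take every $F_\theta$ to be the identity on underlying categories. This diagram on $\cJ$ extends to $\cD$, so $\cL_\cJ X$ is correct.

Regard $y$, placed in degree zero, as a section over $\cJ'$. Extend it to an object of $\Gamma_\cJ X$ by the homotopy colimit cocone of its latching diagram at $\beta$. Since $\partial_\beta$ is the category of elements of $P$, the first homology of this homotopy colimit is the nonzero group displayed above. If this object came from a section $x$, then $x|_{\cJ'}$ would be isomorphic to $y$, and the map from the homotopy colimit to $x_\beta$ would be an equivalence. But that map factors through the ordinary colimit, which is concentrated in degree zero. This contradiction completes the proof.
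\end{proof}

Theorem \ref{main} applies to any model category if the functors preserve cofibrant objects and the weak equivalences between them. For arbitrary homotopical functors we assumed left properness, and this assumption is also necessary.

\begin{prop}
A model category $\cM$ is left proper if and only if the subdivided lax homotopy limit of every functor $\ast \to \cM$, regarded as a $[1]$-shaped diagram, presents $\Gamma_{[1]}X$ as in Theorem \ref{main}.
\end{prop}

\begin{proof}
One direction is Theorem \ref{main}. For the other, let the functor pick out $y$, and let $\mathcal B$ be its subdivided lax homotopy limit. Evaluation on the chain $(0 \to 1)$ gives a functor $e \colon \mathcal B \to y/\cM$ with $e\ell^*=\id$. The comparison functor factors as
\[ \mathcal B_\infty \xrightarrow{\ e\ } (y/\cM)_\infty \to (\cM_\infty)_{\gamma y/}. \]
If it is an equivalence, then the first functor has both a left and a right inverse, and so the second is an equivalence.

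If this holds for all $y$, then restriction along any weak equivalence $y \to y'$ is a right Quillen equivalence $y'/\cM \to y/\cM$. As Rezk observed \cite{rezkproper}, this implies left properness: for a cofibration $y \to b$, the derived unit $b \to b \amalg_y y'$ is a weak equivalence.
\end{proof}

Theorems \ref{kappa} and \ref{free} leave two classification problems open. We have not characterized the shapes for which $\cL_\cD X$ is correct for all exact functors between cofibration categories with no infinite colimits. Nor have we characterized the shapes for which $\Lim_\cD X$ alone is always correct. In both situations, Theorem \ref{main} gives a correct model for every shape.

\begin{thebibliography}{99}

\bibitem{balzin}
E. Balzin, Reedy model structures in families, arXiv:1803.00681.

\bibitem{segal}
E. Balzin, The formalism of Segal sections, arXiv:1811.09601.

\bibitem{bhh}
I. Barnea, Y. Harpaz, and G. Horel, Pro-categories in homotopy theory, \emph{Algebr. Geom. Topol.} 17 (2017).

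\bibitem{bk}
C. Barwick and D.M. Kan, Quillen Theorems $B_n$ for homotopy pullbacks of $(\infty,k)$-categories, arXiv:1208.1777.

\bibitem{holim}
J.E. Bergner, Homotopy limits of model categories and more general homotopy theories, \emph{Bull. Lond. Math. Soc.} 44 (2012); arXiv:1010.0717.

\bibitem{revisited}
J.E. Bergner, Homotopy limits of model categories, revisited, arXiv:2411.18546.

\bibitem{brown}
K.S. Brown, Abstract homotopy theory and generalized sheaf cohomology, \emph{Trans. Amer. Math. Soc.} 186 (1973).

\bibitem{cisinski}
D.-C. Cisinski, \emph{Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.

\bibitem{dk}
W.G. Dwyer and D.M. Kan, Function complexes in homotopical algebra, \emph{Topology} 19 (1980).

\bibitem{ds}
W.G. Dwyer and J. Spalinski, Homotopy theories and model categories, in \emph{Handbook of Algebraic Topology}, Elsevier, 1995.

\bibitem{harpaz}
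Y. Harpaz, Lax limits of model categories, arXiv:1902.04867.

\bibitem{hirsch}
P.S. Hirschhorn, \emph{Model Categories and Their Localizations}, Math. Surveys Monogr. 99, AMS, 2003.

\bibitem{hs}
A. Hirschowitz and C. Simpson, Descente pour les $n$-champs, arXiv:math/9807049.

\bibitem{hovey}
M. Hovey, \emph{Model Categories}, Math. Surveys Monogr. 63, AMS, 1999.

\bibitem{ks}
K. Kapulkin and K. Szumi\l o, Quasicategories of frames of cofibration categories, \emph{Appl. Categ. Structures} 25 (2017).

\bibitem{htt}
J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{ha}
J. Lurie, \emph{Higher Algebra}, version of September 2017.

\bibitem{mazelgee}
A. Mazel-Gee, The universality of the Rezk nerve, \emph{Algebr. Geom. Topol.} 19 (2019).

\bibitem{meier}
L. Meier, Fibration categories are fibrant relative categories, \emph{Algebr. Geom. Topol.} 16 (2016).

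\bibitem{quillen}
D. Quillen, \emph{Homotopical Algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem{rb}
A. Radulescu-Banu, Cofibrations in homotopy theory, arXiv:math/0610009.

\bibitem{rezk}
C. Rezk, A model for the homotopy theory of homotopy theory, \emph{Trans. Amer. Math. Soc.} 353 (2001).

\bibitem{rezkproper}
C. Rezk, Every homotopy theory of simplicial algebras admits a proper model, \emph{Topology Appl.} 119 (2002).

\bibitem{shulman}
M. Shulman, Univalence for inverse diagrams and homotopy canonicity, arXiv:1203.3253.

\bibitem{swan}
R.G. Swan, The nontriviality of the restriction map in the cohomology of groups, \emph{Proc. Amer. Math. Soc.} 11 (1960).

\bibitem{szumilo}
K. Szumi\l o, Two models for the homotopy theory of cocomplete homotopy theories, arXiv:1411.0303.

\end{thebibliography}

\end{document}
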